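\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}

\title{The sharp threshold for bounded solutions of the Chen, L\"u and other Lorenz-like systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study for which parameters the solutions of the generalized Lorenz system, which contains the Chen and L\"u systems, are ultimately bounded. Earlier work gave sufficient conditions. Treating the system at large amplitude as a perturbation of the integrable system known from infinite Rayleigh number, we find the sharp threshold for the anti-damping coefficient, explicitly in terms of complete elliptic integrals. Below the threshold there is a compact global attractor. Above it an open set of solutions escapes to infinity, even where the flow contracts volume, and all unbounded solutions have the same exponential rate and asymptotic shape. At the threshold the outcome depends on a critical value of the remaining parameter, which leaves only a parameter set of codimension two. We also determine the sharp threshold for the Shimizu--Morioka system.
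\end{abstract}

\maketitle

\section{Introduction}

Statements about the long time behavior of a model, such as bounds on time averages or on the dimension of its attractor, usually presuppose that solutions stay bounded. For the Lorenz equations \cite{Lorenz} this follows from an energy estimate. For their most studied relatives that estimate fails, and it has remained open for which parameters the conclusion holds. We consider this problem for the generalized Lorenz system, cf.\ \cite{LK},
\begin{equation}\label{GL}
\begin{aligned}
\dot X&=a(Y-X),\\
\dot Y&=rX+cY-XZ,\\
\dot Z&=-bZ+XY,
\end{aligned}
\end{equation}
where $a,b>0$ and $c,r\in\R$. The Lorenz equations have $c=-1$, and then $r$ is the rescaled Rayleigh number. The Chen system \cite{ChenUeta} is the case $r=c-a$, with classical chaotic parameters $(a,b,c)=(35,3,28)$. The L\"u system \cite{LuChen} is the case $r=0$, with classical parameters $(36,3,20)$. In both, the term $cY$ supplies energy instead of removing it.

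We call a system \emph{dissipative} (in the sense of Levinson) if there is a ball which every solution eventually enters and does not leave again. This should be distinguished from contraction of volume, which holds for \eqref{GL} whenever $c<a+b$.

For $c<0$ the energy estimate shows that \eqref{GL} is dissipative. The problem for the Chen system goes back to Qin and Chen \cite{QinChen}, who found parameter regions in which a Lyapunov function is available. Barboza and Chen \cite{BarbozaChen} proved ultimate boundedness for $c>0$ and $a\ge b+c$, which includes the classical values; see the survey \cite{ChenSurvey}. Exponentially attracting sets and further parameter regions were obtained in \cite{Liao,ZhangChen}, and for the L\"u system in \cite{ZhangLu}. For $r>0$, Alexeeva, Barnett, Kuznetsov and Mokaev \cite{ABKM} constructed an absorbing set when $0<2c<b<2a$, but could not do so at the standard parameters of the economic model that motivated their study. Global phase portraits of the Chen system are known in the special cases with an invariant algebraic surface \cite{LMS}. To our knowledge, the boundary of the dissipative region has not been determined for any of these systems.

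In this paper we determine this boundary. Let $K=K(k)$ and $E=E(k)$ be the complete elliptic integrals, and let $k_*\approx0.9089$ be the zero of $2E-K$. The first of the equations
\begin{equation}\label{threshold}
\frac ba=\frac{4\big(E-(1-k^2)K\big)}{2E-K},\qquad
\frac{c_*}{b}=\frac{3K}{4\big((1-k^2)K+(2k^2-1)E\big)}-1
\end{equation}
has a unique solution $k\in(0,k_*)$, and the second then defines a number $c_*=c_*(a,b)$. Our main result, Propositions~\ref{p:below} and~\ref{p:above}, is that for all $a,b>0$ and all $r\in\R$
\[
\text{\emph{system \eqref{GL} is dissipative if $c<c_*(a,b)$, and has unbounded solutions if $c>c_*(a,b)$.}}
\]
In the second case the unbounded solutions fill an open set. Along each of them $(Y^2+Z^2)^{1/2}$ is asymptotic to a multiple of $e^{\mu t}$, where $\mu$ is the unique positive solution of
\begin{equation}\label{rate}
c-\mu=c_*(a+\mu/2,\,b+\mu).
\end{equation}
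For $c=c_*$ and $b\neq2a$ we show that dissipativity and linear growth are separated by a single value $r_*(a,b)$ of $r$ (Proposition~\ref{p:critical}). We do not evaluate $r_*$ in closed form, and we do not decide the case $r=r_*$.

Two consequences can be stated without elliptic integrals (Proposition~\ref{p:bounds}). The condition $c\le a-b/4$ always implies dissipativity, and the constant $1/4$ is optimal. On the other hand $c_*<a$ when $b<2a$, so the Chen and L\"u systems have unbounded solutions in an open part of the region $a>c>0$.

Our approach comes from the work of Ovsyannikov, Rademacher, Welter and Lu \cite{ORWL}, which builds on \cite{Robbins,Sparrow}. They view the Lorenz equations at large Rayleigh number as a perturbation of an integrable system, and locate periodic orbits by Melnikov integrals expressed through $K$ and $E$. We use the fact that the same integrable system governs \eqref{GL} at \emph{fixed} parameters and large amplitude. The Melnikov integrals then detect self-similar growth in place of periodic orbits. Since boundedness concerns all solutions, we also need an averaging argument that is uniform across the separatrices.

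Lastly, we transfer the result to the extended Lorenz model, and we prove the corresponding sharp criterion for the Shimizu--Morioka system.

\section{Self-similar oscillations at large amplitude}\label{s:self}

In the variables $\xi=X$, $\eta=aY$, $\zeta=a(Z-r)$, and with $s=abr$, system \eqref{GL} reads
\begin{equation}\label{sys}
\dot\xi=\eta-a\xi,\qquad \dot\eta=-\xi\zeta+c\eta,\qquad \dot\zeta=\xi\eta-b\zeta-s .
\end{equation}
We write $\Xi=(\xi,\eta,\zeta)$. Along solutions $\dot\psi=(F_0+F_1+F_2)\psi$, where
\[
F_0=\eta\,\partial_\xi-\xi\zeta\,\partial_\eta+\xi\eta\,\partial_\zeta,\qquad
F_1=-a\xi\,\partial_\xi+c\eta\,\partial_\eta-b\zeta\,\partial_\zeta,\qquad
F_2=-s\,\partial_\zeta .
\]
Let $S_\kappa\Xi=(\kappa\xi,\kappa^2\eta,\kappa^2\zeta)$. A function $\psi$ has \emph{weight} $j$ if $\psi\circ S_\kappa=\kappa^j\psi$ for all $\kappa>0$. The operator $F_0$ raises weights by one, $F_1$ preserves them, and $F_2$ lowers them by two. Thus $F_0$ dominates at large amplitude. We call $\psi$ \emph{symmetric} if it is invariant under $(\xi,\eta,\zeta)\mapsto(-\xi,-\eta,\zeta)$. Positive constants $C,\omega$ may change from line to line, and never depend on the solution unless we say so.

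\subsection{Integrable structure and averaging}

The flow $\phi_\tau$ of $F_0$ satisfies $\phi_\tau\circ S_\kappa=S_\kappa\circ\phi_{\kappa\tau}$ and has the first integrals
\[
A=\tfrac12\xi^2-\zeta,\qquad B=(\eta^2+\zeta^2)^{1/2},\qquad A\ge-B .
\]
It is the flow of a pendulum, and its nonzero level sets are of four types \cite{Sparrow,ORWL}.
\begin{itemize}
\item In $D_1=\{|A|<B\}$ a level set is one symmetric periodic orbit.
\item In $D_2=\{A>B\}$ it is a pair of periodic orbits, or for $B=0$ a pair of equilibria, exchanged by the symmetry.
\item In $D_3=\{A=B>0\}$ it is the equilibrium $(0,0,-B)$ with two homoclinic orbits.
\item In $D_4=\{A=-B<0\}$ it is the equilibrium $(0,0,B)$.
\end{itemize}
We measure the size and direction of a level set by
\[
N=(A^2+B^2)^{1/2},\qquad \theta=A/N\in[-1/\sqrt2,1].
\]
Both are smooth on $\R^3\setminus\{0\}$, with weights $2$ and $0$, and $N$ is comparable to $\xi^2+|\eta|+|\zeta|$. A continuous function of weight $j$ on $\R^3\setminus\{0\}$ is $O(N^{j/2})$. In particular $|\dot N|=|F_1N+F_2N|\le C(N+1)$, so solutions exist for all time. We note that
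\begin{equation}\label{F1AB}
F_1A=-a\xi^2+b\zeta,\qquad \tfrac12F_1(B^2)=c\eta^2-b\zeta^2 .
\end{equation}

Action-angle variables are singular at $D_3$. We avoid them by averaging with respect to invariant measures, in the spirit of \cite{AV}.

\begin{Lemma}\label{l:average}
Let $\psi$ be continuous on $\R^3\setminus\{0\}$, symmetric and of weight $0$. All $\phi_\tau$-invariant probability measures on a given level set assign the same mean $\av\psi$ to $\psi$, and this mean is a continuous function of $\theta$. Moreover, $T^{-1}\int_0^T\psi\circ\phi_\tau\,d\tau\to\av\psi$ as $T\to\infty$, uniformly on $\{N=1\}$.
\end{Lemma}

\begin{proof}
A level set in $D_1$, $D_3$ or $D_4$ carries exactly one invariant probability measure; in $D_3$ it is the point mass at the equilibrium. A level set in $D_2$ carries two ergodic ones, which the symmetry exchanges. So the mean is well defined, and by scaling it depends only on $\theta$.

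Let $\Xi_n\to\Xi$ in the compact set $\{N=1\}$. Let $\nu_n$ be either an invariant probability measure on the level set of $\Xi_n$, or the time average over the orbit of $\Xi_n$ up to a time $T_n\to\infty$. In both cases every weak limit point of $\nu_n$ is an invariant probability measure on the level set of $\Xi$. Hence $\int\psi\,d\nu_n\to\av\psi(\Xi)$. The first choice gives continuity, and the second gives uniform convergence.
\end{proof}

The averaged motion is therefore described by the two continuous functions
\[
\bar f(\theta)=\av{F_1\theta},\qquad \bar g(\theta)=\av{F_1\log N}.
\]
We call a zero $\theta$ of $\bar f$ a \emph{stationary direction}, and $\mu=\bar g(\theta)$ its \emph{rate}. It corresponds to a solution of the averaged system with fixed shape and with size proportional to $e^{\mu t}$. Since $A=\theta N$, a stationary direction satisfies
\begin{equation}\label{statA}
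-a\av{\xi^2}+b\av\zeta=\mu A .
\end{equation}
The next lemma shows that only stationary directions can obstruct decay.

\begin{Lemma}\label{l:lyap}
Let $I\subset[-1/\sqrt2,1]$ be compact, and suppose that all stationary directions in $I$ have negative rate. Then there are a smooth function $V$ on $\R^3\setminus\{0\}$ and $N_0\ge1$ such that, in the region $N\ge N_0$,
\[
C^{-1}N\le V\le CN,\qquad\text{and}\qquad \dot V\le-\omega V\quad\text{whenever }\theta\in I .
\]
\end{Lemma}

\begin{proof}
By compactness, $\bar g-M\bar f^2<0$ on $I$ for large $M$. Approximating $-M\bar f$ uniformly, we find a polynomial $h$ and $\omega>0$ with $\bar g+h'\bar f\le-3\omega$ on $I$. Put $U=\log N+h(\theta)$ and $\psi=F_1U$. Then $F_0U=0$, the function $\psi$ is smooth, symmetric and of weight $0$, and $\av\psi=\bar g+h'\bar f$.

By Lemma~\ref{l:average}, choose $T$ so that on $\{N=1\}$ the time average of $\psi$ over $[0,T]$ is within $\omega$ of $\av\psi$. By scaling, the same holds at any $\Xi\ne0$ for the interval $[0,T_\Xi]$, where $T_\Xi=TN(\Xi)^{-1/2}$. Define
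\[
W(\Xi)=\int_0^{T_\Xi}\Big(1-\frac{\tau}{T_\Xi}\Big)\psi(\phi_\tau\Xi)\,d\tau .
\]
This function is smooth and has weight $-1$. As $T_\Xi$ is constant along $\phi_\tau$, integration by parts gives $F_0W=-\psi+T_\Xi^{-1}\int_0^{T_\Xi}\psi\circ\phi_\tau\,d\tau$. Consequently, for $N\geq1$,
\[
\frac{d}{dt}(U+W)=\frac1{T_\Xi}\int_0^{T_\Xi}\psi\circ\phi_\tau\,d\tau+F_1W+F_2U+F_2W\le\av\psi+\omega+CN^{-1/2},
\]
because the last three terms have weights $-1,-2,-3$. Take $V=e^{U+W}$ and $N_0$ large.
\end{proof}

\begin{Remark}
Correctors such as $W$ are standard in averaging theory \cite{SVM}. They were used to construct Lyapunov functions at high energy by Hairer and Mattingly \cite{HM}. Coti Zelati and Hairer \cite{CZH} combined averaging and Lyapunov functions for the Lorenz equations with noise. In \cite{Sparrow,ORWL} the parameter $r$ is scaled together with the amplitude, so that $F_2$ is as large as $F_1$. Equations \eqref{threshold} are the Melnikov conditions of those works for symmetric orbits, with the contribution of $F_2$ removed and the damping of $Y$ replaced by $-c$. The relevant moduli are complementary: $k>k_*$ there, and $k<k_*$ here.
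\end{Remark}

\subsection{Symmetric periodic orbits ($D_1$)}

In $D_1$ we use the direction $\alpha=A/B\in(-1,1)$ and the modulus $k^2=(1+\alpha)/2$. The orbits have period $4K/\sqrt B$ and are given by
\[
\xi=2k\sqrt B\cn u,\qquad \eta=-2kB\sn u\dn u,\qquad \zeta=B(2\dn^2u-1),\qquad u=\sqrt B\,\tau .
\]
Here $\av\cdot$ is the mean over a period. From $\av{\dn^2}=E/K$, see \cite{BF}, we obtain
\[
\av\zeta=Bq,\qquad\text{where}\quad q=q(\alpha)=2E/K-1 .
\]
The other moments follow from $\xi^2=2(A+\zeta)$, from $\eta^2+\zeta^2=B^2$, and from $0=\av{F_0(\xi\eta)}=\av{\eta^2}-\av{\xi^2\zeta}$:
\begin{equation}\label{moments}
\av{\xi^2}=2B(\alpha+q),\qquad \av{\eta^2}=\tfrac23B^2(1+\alpha q),\qquad \av{\zeta^2}=\tfrac13B^2(1-2\alpha q).
\end{equation}
In particular $\alpha+q$ and $1+\alpha q$ are positive, and so is
\[
R(\alpha)=\frac{\alpha+q}{1+\alpha q}.
\]
Inserting \eqref{moments} into \eqref{F1AB} gives the Melnikov integrals, divided by the period:
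\begin{equation}\label{fg}
\begin{aligned}
g(\alpha)&:=\av{F_1\log B}=\tfrac23(b+c)(1+\alpha q)-b,\\
f(\alpha)&:=\av{F_1\alpha}=bq-2a(\alpha+q)-\alpha g=(1+\alpha q)\Big[(b-2a)R-\tfrac23(b+c)\alpha\Big].
\end{aligned}
\end{equation}
Since $\theta=\alpha(1+\alpha^2)^{-1/2}$ and $N=B(1+\alpha^2)^{1/2}$, the stationary directions in $D_1$ are the zeros of $f$, and their rates are the values of $g$. Thus $\alpha$ is stationary with rate $\mu$ if and only if
\begin{equation}\label{selfsim}
(2a+\mu)(\alpha+q)=(b+\mu)q,\qquad b+c=\frac{3(b+\mu)}{2(1+\alpha q)} .
\end{equation}

We have $q>0$ exactly for $\alpha<\hat\alpha:=2k_*^2-1$. On $(-1,\hat\alpha)$ the quotient
\begin{equation}\label{quot}
\frac{2(\alpha+q)}{q}=\frac{4(E-(1-k^2)K)}{2E-K}
\end{equation}
increases strictly from $0$ to $\infty$. Indeed, the numerator on the right vanishes at $k=0$ and has $k$-derivative $4kK$, while the denominator decreases to $0$. So for $\mu=0$ the first equation of \eqref{selfsim} has a unique solution $\alpha_*\in(-1,\hat\alpha)$, which has the sign of $b-2a$. The second equation then reads $c=c_*$, where
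\begin{equation}\label{cstar}
c_*=\frac{3b}{2(1+\alpha_*q(\alpha_*))}-b .
\end{equation}
This is the number defined by \eqref{threshold}.

\begin{Proposition}\label{p:D1}
If $c<c_*$, all stationary directions in $D_1$ have negative rate. If $c\ge c_*$, exactly one of them, $\alpha_\infty$, has rate $\mu\ge0$. This rate is the unique nonnegative solution of \eqref{rate}, and $f'(\alpha_\infty)<0$. For $c=c_*$ we have $\mu=0$ and $\alpha_\infty=\alpha_*$, and for $c>c_*$ we have $\mu>0$.
\end{Proposition}

\begin{proof}
Let $\mu\ge0$. The first equation of \eqref{selfsim} forces $q>0$ and is equivalent to
\[
\frac{\alpha}{q}=\frac{b-2a}{2a+\mu}.
\]
By the monotonicity of \eqref{quot} it has a unique solution $\alpha(\mu)\in(-1,\hat\alpha)$, which is continuous in $\mu$. The second equation of \eqref{selfsim} becomes $c=c(\mu)$, where by \eqref{cstar}
\[
c(\mu)=\frac{3(b+\mu)}{2(1+\alpha q)}\Big|_{\alpha=\alpha(\mu)}-b=\mu+c_*(a+\mu/2,b+\mu).
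\]
We have $c(0)=c_*$, and $c(\mu)\to\infty$ as $\mu\to\infty$ because $1+\alpha q<2$. We claim that $c(\mu)$ is strictly increasing.

If $b=2a$, then $\alpha(\mu)=0$ and the claim is clear. Otherwise $\alpha(\mu)$ has the sign of $b-2a$, and $|\alpha(\mu)|$ is strictly decreasing. From $b+\mu=(b-2a)(\alpha+q)/\alpha$ we get
\[
b+c(\mu)=\tfrac32\,|b-2a|\,\frac{R(\alpha)}{|\alpha|}\Big|_{\alpha=\alpha(\mu)}.
\]
Lemma~\ref{l:ineq}(i) in the appendix states that $\alpha R'<R$ on $(-1,\hat\alpha)$. Hence $(R/\alpha)'<0$, and on either side of $0$ the quotient $R/|\alpha|$ increases as $|\alpha|$ decreases. This proves the claim, and with it all assertions except the one on $f'$.

At $\alpha_\infty$ the bracket in \eqref{fg} vanishes, and $\tfrac23(b+c)(1+\alpha q)=b+\mu$. Therefore
\begin{equation}\label{fprime}
f'(\alpha_\infty)=(1+\alpha q)\Big[(b-2a)R'-\tfrac23(b+c)\Big]=-(b+\mu)\Big(1-\frac{\alpha R'}{R}\Big)<0 .\qedhere
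\end{equation}
\end{proof}

\subsection{Asymmetric orbits, homoclinic orbits and equilibria ($D_2$, $D_3$, $D_4$)}

The remaining level sets can be treated without elliptic integrals.

\begin{Proposition}\label{p:rest}
For all parameters, every stationary direction outside $D_1$ has negative rate.
\end{Proposition}

\begin{proof}
In $D_4$ we have $\xi=0$ and $\zeta=-A\neq0$, so \eqref{statA} gives $\mu=-b$.

In $D_2\cup D_3$ we have $A>0$, and we claim that $\av\zeta\le0$. In $D_3$ the mean is $-B$. In $D_2$ we have $\xi^2\ge2(A-B)>0$, and averaging the identity $F_0(\eta/\xi)=-\zeta-\eta^2/\xi^2$ proves the claim. The left side of \eqref{statA} is thus a sum of two nonpositive terms. They cannot both vanish, since $\av{\xi^2}-2\av\zeta=2A>0$. Hence $\mu<0$.
\end{proof}

\section{Implications for boundedness}

\subsection{Below the threshold}

The preceding results already give one half of the criterion.

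\begin{Proposition}\label{p:below}
Let $a,b>0$, $r\in\R$ and $c<c_*(a,b)$. Then every solution satisfies
\begin{equation}\label{decay}
N(t)\le C\big(e^{-\omega t}N(0)+1\big),\qquad t\ge0 .
\end{equation}
In particular, \eqref{GL} is dissipative and has a compact global attractor.
\end{Proposition}

\begin{proof}
By Propositions~\ref{p:D1} and~\ref{p:rest}, Lemma~\ref{l:lyap} applies with $I=[-1/\sqrt2,1]$. Suppose that $N(t)>N_0$, and let $[t_0,t]\subset[0,t]$ be the maximal interval on which $N\ge N_0$. Then $N(t)\le Ce^{-\omega(t-t_0)}N(t_0)$, and either $t_0=0$ or $N(t_0)=N_0$. This proves \eqref{decay}. Hence some ball absorbs every bounded set in finite time, and its $\omega$-limit set is the global attractor.
\end{proof}

\subsection{Above the threshold}

To follow solutions near $\alpha_\infty$ we use a normal form in $D_1$. We carry it to the order that will be needed at the threshold.

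\begin{Lemma}\label{l:nf}
There are smooth functions $\tilde\alpha=\alpha+O(B^{-1/2})$ and $\tilde B=B(1+O(B^{-1/2}))$ on $D_1$ such that
\begin{equation}\label{nf}
\frac{d}{dt}\tilde\alpha=f(\tilde\alpha)+\frac{f_2(\tilde\alpha)}{\tilde B}+O(B^{-3/2}),\qquad
\frac{d}{dt}\log\tilde B=g(\tilde\alpha)+\frac{g_2(\tilde\alpha)}{\tilde B}+O(B^{-3/2}).
\end{equation}
The estimates hold as $B\to\infty$, uniformly for $\alpha$ in compact subsets of $(-1,1)$. The functions $f_2,g_2$ are smooth and depend affinely on $s$, with $\partial_sf_2=1+\alpha q$ and $\partial_sg_2=-q$.
\end{Lemma}

\begin{proof}
Let $T=4K/\sqrt B$ be the period. For smooth $\psi$ on $D_1$ put
\[
\Gc\psi=\int_0^T\Big(\frac12-\frac\tau T\Big)\psi\circ\phi_\tau\,d\tau,\qquad\text{so that}\qquad F_0\Gc\psi=\av\psi-\psi .
\]
The operator $\Gc$ lowers weights by one. The reflection $\eta\mapsto-\eta$ maps each orbit in $D_1$ to itself and reverses time. With respect to this reflection, odd functions therefore have mean zero and $\Gc$ reverses parity, while $F_1$ preserves parity.

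Let $U_0=(\alpha,\log B)$ and $\fb=(f,g)$, so that $\av{F_1U_0}=\fb(\alpha)$. Writing $u_j$ for the first component of $U_j$, define
\begin{align*}
U_1&=\Gc F_1U_0,\\
U_2&=\Gc\Psi_1,\qquad \Psi_1=F_1U_1-\fb'(\alpha)u_1,\\
U_3&=\Gc\Psi_2,\qquad \Psi_2=F_1U_2+F_2U_0-\fb'(\alpha)u_2-\tfrac12\fb''(\alpha)u_1^2 .
\end{align*}
For $j\geq1$ the function $U_j$ has weight $-j$. Both $U_1$ and $\Psi_1$ are odd, so $\av{\Psi_1}=0$. Since $\Psi_2$ has weight $-2$, its mean has the form $B^{-1}\fb_2(\alpha)$ with a smooth $\fb_2=(f_2,g_2)$.

Set $(\tilde\alpha,\log\tilde B)=U_0+U_1+U_2+U_3$. Collecting the terms of weights $0,-1,-2$, we find that its time derivative is
\[
\fb(\alpha)+\fb'(\alpha)(u_1+u_2)+\tfrac12\fb''(\alpha)u_1^2+B^{-1}\fb_2(\alpha)+O(B^{-3/2}).
\]
Taylor's formula gives \eqref{nf}. The parameter $s$ enters $\Psi_2$ only through $F_2U_0=sB^{-1}(1+\alpha\zeta/B,\,-\zeta/B)$, whose mean is $sB^{-1}(1+\alpha q,-q)$.
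\end{proof}

Now let $c\ge c_*$. Choose $\delta>0$ so small that the interval $|\alpha-\alpha_\infty|\le3\delta$ lies in $(-1,1)$ and $f'<0$ on it. Define the open set
\[
\Cc=\{\Xi\in D_1:\ |\alpha-\alpha_\infty|<2\delta,\ |\tilde\alpha-\alpha_\infty|<\delta\}.
\]
For all sufficiently large $N_0$, the following statements hold in the region $N\ge N_0$.
\begin{itemize}
\item[(a)] In $\Cc$, the quantities $N$, $B$ and $\tilde B$ are comparable, and $\frac{d}{dt}|\tilde\alpha-\alpha_\infty|\le-\omega|\tilde\alpha-\alpha_\infty|+C/B$ almost everywhere.
\item[(b)] Solutions cannot leave $\Cc$.
\item[(c)] Outside $\Cc$ we have $\dot V\le-\omega V$, for a function $V$ comparable to $N$.
\end{itemize}
Statement (a) follows from \eqref{nf}. For (b) and (c), take $N_0$ so large that $|\tilde\alpha-\alpha|<\delta/2$ wherever $|\alpha-\alpha_\infty|\le2\delta$. Then $|\tilde\alpha-\alpha_\infty|=\delta$ on the boundary of $\Cc$, where by \eqref{nf} the flow points inward. Moreover, $\Cc$ contains all points with $|\alpha-\alpha_\infty|<\delta/2$. By Propositions~\ref{p:D1} and~\ref{p:rest}, Lemma~\ref{l:lyap} applies to the compact set of all other directions, which gives (c).

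\begin{Proposition}\label{p:above}
Let $a,b>0$, $r\in\R$ and $c>c_*(a,b)$, and let $\mu>0$ be the solution of \eqref{rate}. Every solution either satisfies \eqref{decay}, or escapes to infinity with
\[
A(t)/B(t)\to\alpha_\infty,\qquad e^{-\mu t}B(t)\to B_\infty\qquad(t\to\infty)
\]
for some $B_\infty>0$ that depends on the solution. The initial conditions of the escaping solutions form a nonempty open set.
\end{Proposition}

\begin{proof}
As $g(\alpha_\infty)=\mu$, we can take $\delta$ small and $N_0$ large so that $\frac{d}{dt}\log\tilde B\ge\mu/2$ in $\Cc\cap\{N\ge N_0\}$. Since $\tilde B$ and $N$ are comparable there, we can choose $N_1>N_0$ so that the values of $\tilde B$ on $\Cc_1=\Cc\cap\{N>N_1\}$ exceed those on $\Cc\cap\{N=N_0\}$.

A solution that meets $\Cc_1$ then stays in $\Cc\cap\{N>N_0\}$ forever, by (b), and $\tilde B$ grows at least like $e^{\mu t/2}$. By (a), $\tilde\alpha\to\alpha_\infty$ exponentially. By \eqref{nf}, $\frac{d}{dt}\log\tilde B-\mu$ is therefore integrable in time, which gives the stated limits.

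A solution that never meets $\Cc_1$ satisfies $\dot V\le-\omega V$ whenever $N>N_1$, by (c). It obeys \eqref{decay} by the proof of Proposition~\ref{p:below}. So the escaping solutions are exactly those that meet the nonempty open set $\Cc_1$.
\end{proof}

\subsection{At the threshold}

For $c=c_*$ the rate vanishes, and the terms of order $\tilde B^{-1}$ in \eqref{nf} take over. The case $b=2a$ is special. To see this, note that with $u=ar-A=aZ-X^2/2$, system \eqref{sys} has the well known form
\begin{equation}\label{duffing}
\ddot\xi+(a-c)\dot\xi+\big(u-a(r+c)\big)\xi+\tfrac12\xi^3=0,\qquad \dot u=-bu+\big(a-\tfrac b2\big)\xi^2 .
\end{equation}
If $b=2a$, then $\alpha_*=0$ and $c_*=a$. For $c=c_*$ the invariant surface $u=0$ then carries an undamped Duffing oscillator. This has periodic orbits of arbitrarily large size, so the system is not dissipative for any $r$. In all other cases $r$ matters.

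\begin{Proposition}\label{p:critical}
Let $a,b>0$, $b\ne2a$ and $c=c_*(a,b)$. There is a number $r_*=r_*(a,b)$ with the following properties. If $(2a-b)(r-r_*)<0$, then \eqref{GL} is dissipative. If $(2a-b)(r-r_*)>0$, then $B(t)/t$ has a positive limit for a nonempty open set of initial conditions.
\end{Proposition}

\begin{proof}
Both $f$ and $g$ vanish at $\alpha_\infty=\alpha_*$, and the zero of $f$ is simple. Hence there is a smooth function $\ell$ near $\alpha_*$ with $\ell'=-g/f$ and $\ell(\alpha_*)=0$. The function $\Vc=\tilde Be^{\ell(\tilde\alpha)}$ is comparable to $N$ in $\Cc\cap\{N\geq N_0\}$, and \eqref{nf} gives
\[
\dot\Vc=\Gamma(\tilde\alpha)+O(B^{-1/2}),\qquad \Gamma=e^{\ell}(g_2+\ell'f_2).
\]
The number $\Gamma_*=\Gamma(\alpha_*)=(g_2-f_2\,g'/f')(\alpha_*)$ is affine in $s=abr$. At $\alpha_*$ we have $g'=b(q+\alpha q')/(1+\alpha q)$ by \eqref{fg}, and $f'=-b(1-\alpha R'/R)$ by \eqref{fprime}. Lemma~\ref{l:nf} therefore yields
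\[
\partial_s\Gamma_*=-q+\frac{q+\alpha q'}{1-\alpha R'/R}=\alpha\,\frac{q'+qR'/R}{1-\alpha R'/R}\qquad\text{at }\alpha=\alpha_* .
\]
By Lemma~\ref{l:ineq}(i) and (iii), this has the sign of $-\alpha_*$, which is the sign of $2a-b$. So $\Gamma_*$ has a unique zero $r_*$ as a function of $r$, and it has the sign of $(2a-b)(r-r_*)$. For $\Gamma_*\neq0$, take $\delta$ small and $N_0$ large so that $|\dot\Vc-\Gamma_*|\le|\Gamma_*|/2$ in $\Cc\cap\{N\ge N_0\}$.

Let $\Gamma_*>0$. As in the proof of Proposition~\ref{p:above}, with $\Vc$ in place of $\tilde B$, solutions that start in $\Cc$ with large $N$ stay in $\Cc$ and satisfy $\Vc\to\infty$. By (a), $\tilde\alpha\to\alpha_*$. Hence $\dot\Vc\to\Gamma_*$ and $B(t)/t\to\Gamma_*$.

Let $\Gamma_*<0$, and consider a time interval, starting at $t_0$, on which $N\ge N_0$. By (b), the solution is first outside $\Cc$ and then inside, where either phase may be absent. In the first phase $\dot V\le-\omega V$, and in the second $\dot\Vc\le\Gamma_*/2$. So the interval is finite, and $N\le CN(t_0)$ on it. Every solution therefore reaches $\{N\le N_0\}$, and afterwards satisfies $N\le CN_0$.
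\end{proof}

\section{Location of the threshold and numerical values}

At $\alpha=\alpha_*$ we have $a/b=q/(2(\alpha+q))$. Combining this with \eqref{cstar} and with formula \eqref{Rprime} of the appendix gives
\begin{equation}\label{cminusa}
\frac{c_*-a}{b}=\frac{\alpha(1-2\alpha q-3q^2)}{2(1+\alpha q)(\alpha+q)}=\frac{\alpha R'}{R},\qquad
\frac{c_*}{b}-\frac12=-\frac{3\alpha q}{2(1+\alpha q)} .
\end{equation}

\begin{Proposition}\label{p:bounds}
The threshold satisfies $c_*=a$ for $b=2a$, and
\[
\max\Big\{\frac b2,\ a-\frac b4\Big\}<c_*<a\quad\text{for }b<2a,\qquad\qquad a<c_*<\frac b2\quad\text{for }b>2a .
\]
Moreover, $(a-c_*)/b\to1/4$ as $b/a\to0$.
\end{Proposition}

\begin{proof}
Recall that $q(\alpha_*)>0$, that $\alpha_*$ has the sign of $b-2a$, and that $\alpha_*\to-1$ as $b/a\to0$. All claims follow from \eqref{cminusa} and Lemma~\ref{l:ineq}(i) and (ii).
\end{proof}

The region $c<c_*$ thus strictly contains the regions $a\ge b+c$ of \cite{BarbozaChen} and $2c<b<2a$ of \cite{ABKM}. For orientation, we list some rounded values of \eqref{threshold}; no proof depends on them.
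\begin{center}
\begin{tabular}{c|ccccccc}
$k^2$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.5$ & $0.6$ & $0.7$\\ \hline
$b/a$ & $0.220$ & $0.489$ & $0.835$ & $1.304$ & $2$ & $3.205$ & $6.070$\\
$c_*/a$ & $0.953$ & $0.913$ & $0.892$ & $0.906$ & $1$ & $1.303$ & $2.371$
\end{tabular}
\end{center}

For the Chen system with $a=35$ and $b=3$, the condition of \cite{BarbozaChen} is $c\le32$. Proposition~\ref{p:bounds} gives $34.25<c_*<35$, and numerically $c_*\approx34.29$. Volume is contracted up to $c=38$. The classical L\"u parameters satisfy $c\le a-b/4$. So do the two parameter sets for which no absorbing set was found in \cite{ABKM}, which in our notation are $(a,b,c)=(4.1,\,1,\,2.1)$ and $(4.1,\,2.3345,\,2.1)$. All three systems therefore have a compact global attractor.

\section{Other Lorenz-like systems}

The extended Lorenz model, a normal form near a symmetric equilibrium with three zero eigenvalues \cite{OT}, is
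\begin{equation}\label{ext}
\dot X=Y,\qquad \dot Y=X-\lambda Y-XZ-\gamma X^3,\qquad \dot Z=-\beta Z+X^2 ,
\end{equation}
where we take $\beta>0$ and $\gamma\ge0$. For $\gamma>0$, the substitution $\xi=\sqrt{2\gamma}\,X$, $u=Z$ turns it into \eqref{duffing} with
\[
b=\beta,\qquad a=\tfrac12(\beta+1/\gamma),\qquad c=a-\lambda,\qquad r=1/a-c .
\]
Hence \eqref{ext} is dissipative for $\lambda>\lambda_*$ and has unbounded solutions for $\lambda<\lambda_*$, where $\lambda_*=a-c_*(a,\beta)$. By Proposition~\ref{p:bounds}, $\lambda_*$ lies in $(0,\beta/4)$ and tends to $\beta/4$ as $\gamma\to0$.

\subsection{Shimizu--Morioka}

For $\gamma=0$, system \eqref{ext} is the Shimizu--Morioka system \cite{SM}, whose Poincar\'e compactification was studied in \cite{MGP}. The limit at large amplitude is now a harmonic oscillator with frequency $\sqrt Z$. This frequency can degenerate, so the compactness used in \S\ref{s:self} is lost and an additional estimate is needed.

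\begin{Proposition}\label{p:SM}
Let $\gamma=0$ and $\beta>0$. If $\lambda>\beta/4$, then \eqref{ext} is dissipative. If $\lambda<\beta/4$, then a nonempty open set of initial conditions leads to unbounded solutions.
\end{Proposition}

\begin{proof}
The $Z$-axis is invariant and solutions on it decay, so we consider the other solutions. Since $Z(t)\ge e^{-\beta t}Z(0)$, there is $M\geq0$ with $w=Z+M\ge1$ for $t\ge0$. Introduce $G>0$, $\vartheta$ and $J$ by
\[
X=\sqrt G\cos\vartheta,\qquad Y=-\sqrt{Gw}\sin\vartheta,\qquad J=G/w .
\]
From $\ddot X+\lambda\dot X+wX=(M+1)X$ we obtain
\begin{equation}\label{polar}
\begin{aligned}
\dot w/w&=-\beta+\beta M/w+J\cos^2\vartheta,\\
\dot G/G&=-(2\lambda+\dot w/w)\sin^2\vartheta-(M+1)w^{-1/2}\sin2\vartheta,\\
\dot\vartheta&=\sqrt w-(M+1)w^{-1/2}\cos^2\vartheta-\big(\lambda+\dot w/(2w)\big)\sin\vartheta\cos\vartheta .
\end{aligned}
\end{equation}
As $\dot w/w\ge-\beta$, the function $G$ grows at most exponentially. This bounds $X$, then $Z$, and then $Y$ on finite time intervals, so solutions exist for all $t\geq0$. Each solution enters the forward invariant half space $Z\ge-1$. From now on we work there with $M=2$, so that constants depend only on $\lambda$ and $\beta$.

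We first bound $J$. With $\sigma=X^2/w=J\cos^2\vartheta$, equations \eqref{polar} give
\[
\dot J/J\le C_1-\sigma,\qquad |\dot G/G|+|\dot w/w|\le C_1+2\sigma .
\]
Consider an interval $[t_0,t_0+1]$, and let $\Lambda$ be the integral of $\sigma$ over it. If $\Lambda\ge C_1+\log2$, then $J(t_0+1)\le J(t_0)/2$. Otherwise $G$ and $w$ stay within a fixed factor of their values at $t_0$. In that case, let $\chi$ be the translate to this interval of a fixed smooth bump function. Multiplying the equation for $X$ by $\chi^2X$ and integrating by parts gives $\int\chi^2Y^2\le C\int wX^2$. Hence
\[
G(t_0)\le C\int\chi^2\Big(X^2+\frac{Y^2}{w}\Big)\le C\int X^2\le Cw(t_0)\Lambda ,
\]
and so $J(t_0)\le C$. In both cases $J(t_0+1)\le\max\{J(t_0)/2,L\}$ for a constant $L\ge1$, and $J\le e^{C_1}J(t_0)$ on the interval. Thus every solution eventually satisfies $J\le L_1:=e^{C_1}L$, and it does so for all $t\ge0$ if $J(0)\le1$.

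We now average. Where $J\le L_1$, the quantities $\dot J$, $\dot w/w$ and $\dot\vartheta-\sqrt w$ are bounded. For $P=Gw^{1/4}$, equations \eqref{polar} give
\begin{align*}
\dot P/P&=-2\lambda\sin^2\vartheta+\big(\tfrac14-\sin^2\vartheta\big)\big(J\cos^2\vartheta-\beta\big)+O(w^{-1/2})\\
&=\frac\beta4-\lambda+\Big(\lambda-\frac\beta2+\frac J8\Big)\cos2\vartheta+\frac J8\cos4\vartheta+O(w^{-1/2}).
\end{align*}
The oscillating terms are removed by passing to $\tilde P=Pe^{W}$, with the bounded corrector
\[
W=-w^{-1/2}\Big[\Big(\frac\lambda2-\frac\beta4+\frac J{16}\Big)\sin2\vartheta+\frac J{32}\sin4\vartheta\Big].
\]
Since $P=Jw^{5/4}\le L_1w^{5/4}$, we arrive at
\[
\frac{d}{dt}\log\tilde P=\frac\beta4-\lambda+O\big(\tilde P^{-2/5}\big).
\]
If $\lambda>\beta/4$, then $\tilde P$ is eventually below a constant that does not depend on the solution. The same then holds for $X^2\le G\le P$, for $Z$ by its equation, and for $Y^2\le Gw$. If $\lambda<\beta/4$, then $\tilde P$ grows exponentially along every solution with $Z(0)>-1$, $J(0)<1$ and $P(0)$ sufficiently large.
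\end{proof}

\section{Discussion}

We have shown that boundedness in the generalized Lorenz system is decided by a single self-similar oscillation at infinity. Its shape is that of a symmetric orbit of the integrable system from \cite{Sparrow,ORWL}, and its rate changes sign on the surface \eqref{threshold}. Off this surface the parameter $r$ plays no role. The Chen and L\"u systems therefore have the same threshold, although their bounded dynamics differ.

Some questions remain. The number $r_*$ is given by the quadratures in Lemma~\ref{l:nf}, which we have not evaluated. For the Chen and L\"u systems exactly at $c=c_*$, $b\neq2a$, we have thus only reduced the problem to the sign of $\Gamma_*$. The case $\Gamma_*=0$ requires further terms of the normal form, and we have not treated the line $\lambda=\beta/4$ for the Shimizu--Morioka system. Finally, the constants in \eqref{decay} come from a compactness argument. Where the Lyapunov functions of earlier work apply, they give explicit trapping regions, which our method does not. It would be interesting to know how fast the global attractor can grow as $c$ approaches $c_*$.

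\appendix

\section{Inequalities for elliptic integral expressions}

The formulas $dE/dk=(E-K)/k$ and $dK/dk=(E-(1-k^2)K)/(k(1-k^2))$, see \cite{BF}, show that $q=2E/K-1$ satisfies a Riccati equation in $\alpha=2k^2-1$:
\begin{equation}\label{riccati}
q'=-\frac{1+2\alpha q+q^2}{2(1-\alpha^2)}=-\frac12-\frac{(\alpha+q)^2}{2(1-\alpha^2)}\le-\frac12 .
\end{equation}
It follows that
\begin{equation}\label{Rprime}
R'=\frac{1-q^2+(1-\alpha^2)q'}{(1+\alpha q)^2}=\frac{1-2\alpha q-3q^2}{2(1+\alpha q)^2}.
\end{equation}
The power series of $E$ and $K$ give $q=1-k^2-k^4/8+O(k^6)$, and hence $R=\frac13(1+k^2/2+O(k^4))$. Thus
\begin{equation}\label{limits}
q\to1,\qquad R\to\tfrac13,\qquad R'/R\to\tfrac14\qquad\text{as }\alpha\to-1 .
\end{equation}

\begin{Lemma}\label{l:ineq}
On $(-1,\hat\alpha)$ the following inequalities hold.
\begin{itemize}
\item[(i)] $R'>0$, $R>1/3$ and $\alpha R'<R$.
\item[(ii)] $\alpha R'/R>-1/4$, and $\alpha R'/R\to-1/4$ as $\alpha\to-1$.
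\item[(iii)] $q'+qR'/R<0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By \eqref{moments}, the last numerator in \eqref{Rprime} equals $3B^{-2}(\av{\zeta^2}-\av\zeta^2)$. It is positive because $\zeta$ is not constant along the orbit. So $R'>0$, and $R>1/3$ by \eqref{limits}. The third inequality is then clear for $\alpha\le0$. For $0<\alpha<\hat\alpha$ we have $q>0$, and therefore
\[
\frac{\alpha R'}{R}=\frac{\alpha(1-2\alpha q-3q^2)}{2(1+\alpha q)(\alpha+q)}<\frac12 .
\]

For (ii) and (iii) we use a barrier argument. Suppose that $\Phi$ is $C^1$ on $(-1,0)$, that $\Phi\to0$ as $\alpha\to-1$, and that $\Phi'>0$ wherever $\Phi\le0$. Then $\Phi>0$ on $(-1,0)$. Indeed, if $\Phi(\alpha_1)\le0$, then $\Phi$ is negative and increasing on $(-1,\alpha_1)$, which contradicts the limit.

(ii) The limit is contained in \eqref{limits}, and for $\alpha\ge0$ the inequality follows from (i). For $\alpha<0$ put $\Phi=6R-5q-3\alpha$, which tends to $0$ at $-1$. By \eqref{Rprime},
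\[
\frac14+\frac{\alpha R'}{R}=\frac{3\alpha+q-3\alpha^2q-5\alpha q^2}{4(1+\alpha q)(\alpha+q)}=\frac{\Phi}{4(\alpha+q)} .
\]
Where $\Phi\le0$ we thus have $R'>|\alpha|R'\ge R/4>1/12$. Together with \eqref{riccati} this gives $\Phi'>\frac12+\frac52-3=0$. Hence $\Phi>0$.

(iii) By \eqref{riccati} it suffices to show that $2qR'/R<1$. From \eqref{Rprime} and (i),
\[
1-\frac{2qR'}{R}=\frac{\alpha+3q^2R}{\alpha+q}>\frac{\alpha+q^2}{\alpha+q}.
\]
So we need $\Phi=\alpha+q^2>0$, which is clear for $\alpha\ge0$. On $(-1,0)$ we have $0<q<1$ and $0<\alpha+q<1+\alpha<1-\alpha^2$, and $\Phi\to0$ at $-1$. Where $\Phi\le0$ we also have $\alpha+q\le q(1-q)$, and then \eqref{riccati} gives
\[
\Phi'=1-q-q\,\frac{(\alpha+q)^2}{1-\alpha^2}>(1-q)-q^2(1-q)>0 .
\]
Hence $\Phi>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKM} T.~A. Alexeeva, W.~A. Barnett, N.~V. Kuznetsov and T.~N. Mokaev, \emph{Dynamics of the Shapovalov mid-size firm model}, Chaos Solitons Fractals 140 (2020), 110239; arXiv:2001.02269.

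\bibitem{AV} Z. Artstein and A. Vigodner, \emph{Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996), 541--569.

\bibitem{BarbozaChen} R. Barboza and G. Chen, \emph{On the global boundedness of the Chen system}, Int. J. Bifurcation Chaos 21 (2011), 3373--3385.

\bibitem{BF} P.~F. Byrd and M.~D. Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, 1971.

\bibitem{ChenSurvey} G. Chen, \emph{Generalized Lorenz systems family}, arXiv:2006.04066.

\bibitem{ChenUeta} G. Chen and T. Ueta, \emph{Yet another chaotic attractor}, Int. J. Bifurcation Chaos 9 (1999), 1465--1466.

\bibitem{CZH} M. Coti Zelati and M. Hairer, \emph{A noise-induced transition in the Lorenz system}, Comm. Math. Phys. 383 (2021), 2243--2274.

\bibitem{HM} M. Hairer and J.~C. Mattingly, \emph{Slow energy dissipation in anharmonic oscillator chains}, Comm. Pure Appl. Math. 62 (2009), 999--1032.

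\bibitem{LK} G.~A. Leonov and N.~V. Kuznetsov, \emph{On differences and similarities in the analysis of Lorenz, Chen, and Lu systems}, Appl. Math. Comput. 256 (2015), 334--343.

\bibitem{Liao} X. Liao, B. Xu, P. Yu and G. Chen, \emph{Constructive proof of a globally exponentially attractive set and a positively invariant set of the chaotic Chen system, with applications} (in Chinese), Sci. Sin. Inform. 45 (2015), 129--144.

\bibitem{LMS} J. Llibre, M. Messias and P.~R. da Silva, \emph{Global dynamics in the Poincar\'e ball of the Chen system having invariant algebraic surfaces}, Int. J. Bifurcation Chaos 22 (2012), 1250154.

\bibitem{Lorenz} E.~N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. 20 (1963), 130--141.

\bibitem{LuChen} J. L\"u and G. Chen, \emph{A new chaotic attractor coined}, Int. J. Bifurcation Chaos 12 (2002), 659--661.

\bibitem{MGP} M. Messias, M.~R.~A. Gouveia and C. Pessoa, \emph{Dynamics at infinity and other global dynamical aspects of Shimizu--Morioka equations}, Nonlinear Dynam. 69 (2012), 577--587.

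\bibitem{ORWL} I. Ovsyannikov, J. Rademacher, R. Welter and B. Lu, \emph{Time averages and periodic attractors at high Rayleigh number for Lorenz-like models}, arXiv:2302.14525.

\bibitem{OT} I.~I. Ovsyannikov and D.~V. Turaev, \emph{Analytic proof of the existence of the Lorenz attractor in the extended Lorenz model}, Nonlinearity 30 (2017), 115--137.

\bibitem{QinChen} W.-X. Qin and G. Chen, \emph{On the boundedness of solutions of the Chen system}, J. Math. Anal. Appl. 329 (2007), 445--451.

\bibitem{Robbins} K.~A. Robbins, \emph{Periodic solutions and bifurcation structure at high $R$ in the Lorenz model}, SIAM J. Appl. Math. 36 (1979), 457--472.

\bibitem{SVM} J.~A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

\bibitem{SM} T. Shimizu and N. Morioka, \emph{On the bifurcation of a symmetric limit cycle to an asymmetric one in a simple model}, Phys. Lett. A 76 (1980), 201--204.

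\bibitem{Sparrow} C. Sparrow, \emph{The Lorenz Equations: Bifurcations, Chaos, and Strange Attractors}, Springer, 1982.

\bibitem{ZhangChen} F. Zhang, X. Liao, C. Mu, G. Zhang and Y.-A. Chen, \emph{On global boundedness of the Chen system}, Discrete Contin. Dyn. Syst. Ser. B 22 (2017), 1673--1681.

\bibitem{ZhangLu} F. Zhang, X. Liao and G. Zhang, \emph{On the global boundedness of the L\"u system}, Appl. Math. Comput. 284 (2016), 332--339.

\end{thebibliography}

\end{document}
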